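\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\longrightarrow}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}

\numberwithin{equation}{section}
\calclayout

\title[The structure theorem for Lefschetz defect 3]{A short proof of the
structure theorem for Fano manifolds with Lefschetz defect 3}
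\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45}

\begin{document}

\begin{abstract}
Casagrande, Romano, and Secci proved that a smooth complex Fano variety $X$
with Lefschetz defect $3$ arises from a Fano variety $T$ of dimension
$\dim X-2$ by one of two explicit constructions, each of which blows up three
disjoint subvarieties of a $\pr^2$-bundle over $T$. We give a short proof of
this theorem. Like the original one, it starts from the conic bundle
constructed by Casagrande in 2012. We then split the $\pr^2$-bundle by taking
a barycenter, and use polynomial interpolation to find the equations of the
center that need not be a section.
\end{abstract}

\maketitle

\section{Introduction}
\noindent For a smooth complex Fano variety $X$, write $\N(X)$ for the real
vector space spanned by the numerical classes of curves in $X$. The curves
lying in a prime divisor $D\subset X$ span a subspace $\N(D,X)$, and the
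\emph{Lefschetz defect} measures how small this subspace can be:
$$\delta_X:=\max_D\ \codim\N(D,X).$$
This invariant was introduced by Casagrande, who showed that large values
occur only for products.

\begin{thm}[\cite{Cas12}, Th.~3.3]
A smooth Fano variety $X$ with $\delta_X\geq 4$ has a del Pezzo surface of
Picard number $\delta_X+1$ as a direct factor.
\end{thm}

The case $\delta_X=3$ was settled by Casagrande, Romano, and Secci
\cite{CRS22}, extending the treatment of $4$-folds with Picard number $5$ in
\cite{CR22}. We refer to \cite{Cas23} for a survey, and to \cite{Cas26} for
recent work on $\delta_X=2$. The purpose of this note is to give a simpler
proof of the main theorem of \cite{CRS22}.

The statement involves two constructions. In both of them, $T$ is a smooth
Fano variety (possibly a point) with $\delta_T\leq 3$.

\begin{definition}[Construction A]
Choose divisors $D_1,D_2,D_3$ on $T$ for which all the divisors
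$-K_T+D_i-D_j$ are ample. In
$$Z=\pr_T\bigl(\ol(D_1)\oplus\ol(D_2)\oplus\ol(D_3)\bigr),$$
blow up the three sections $S_1,S_2,S_3$ given by the projections to the
summands.
\end{definition}

\begin{definition}[Construction B]\label{B}
Choose a divisor $N\not\equiv 0$ on $T$ for which $-K_T+N$ and $-K_T-N$ are
ample. In
$$Z=\pr_T\bigl(\ol(N)\oplus\ol\oplus\ol\bigr),$$
with tautological divisor $H$, blow up the two sections $S_2,S_3$ given by the
projections to the trivial summands, together with a smooth complete
intersection $S_1=H_0\cap Q$ of general divisors $H_0\in|H|$ and $Q\in|2H|$.
Generality refers to two open conditions (compare \cite[Rem.~4.2]{CRS22}):
$H_0$ misses $S_2\cup S_3$, and $S_1$ misses the divisor
$\pr_T(\ol\oplus\ol)\subset Z$.
\end{definition}

\begin{thm}[Structure theorem; \cite{CRS22}, Th.~1.4]\label{main}
If $X$ is a smooth Fano variety and $\delta_X=3$, then $X$ is the result of
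Construction A or of Construction B.
\end{thm}

In the second case our proof produces equations. In homogeneous coordinates
$(z_1:z_2:z_3)$ on the fibers of $Z$, we find
$$S_1=\{z_2-z_3=z_2^2-s\,z_1^2=0\}\quad\text{with }s\in H^0(T,2N).$$
The converse, that both constructions yield Fano varieties with defect $3$, is
a separate result \cite[Prop.~1.2 and 1.3]{CRS22}, which we neither use nor
reprove.

\subsection*{Strategy of the proof of Theorem \ref{main}}
Apart from classical facts, we use one earlier result: the conic bundle
structure on $X$ found in \cite{Cas12} and studied further in \cite{Rom19},
recalled here as Th.~\ref{factorization}. The proof in \cite{CRS22} begins
with the same result, and what we simplify is everything that follows it.

From the conic bundle one sees that $X$ is the blow-up of a smooth family of
del Pezzo surfaces of degree $7$ over $T$, along a subvariety $S$ which is
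finite of some degree $d$ over $T$ and misses the $(-1)$-curves of the fibers.
The main problem is to show that $d\leq 2$ and to determine $S$.

Removing the $(-1)$-curves from a fiber leaves an affine plane with two marked
directions. We place the origin of this plane at the barycenter of the $d$
points of $S$. This turns the family of planes into a sum of two line bundles
$L\oplus M$, with fiber coordinates $x$ and $y$, and for $d=1$ it gives
Construction~A. For $d\geq 2$, the Fano condition implies that each of $x$ and
$y$ separates the points of $S$ in every fiber. Hence $L\cong M$, and on $S$
the coordinate $y$ is a polynomial in $x$ of degree less than $d$. Since $S$
is connected, this polynomial is linear. So the $d$ points lie on a line,
which forces $d=2$ and gives Construction~B.

\subsection*{Relation to earlier work}
We do not rely on any result of \cite{CR22,CRS22}, but three ideas come from
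these papers: passing through del Pezzo surfaces of degree $7$
(Step~\ref{seven}), excluding trisecant lines \eqref{trisecant}, and bounding
$d$ by showing that the points are collinear. Lemma~\ref{disjoint} is a form
of \cite[Lemma 2.5]{CRS22} (see also \cite[\S 2.2]{Cas26}) with a different
proof, and Lemmas~\ref{ampleA} and~\ref{ampleB} correspond to the easy
implications of \cite[Lemmas 3.1 and 4.4]{CRS22}. Centering by the trace is
the classical Tschirnhaus substitution, and the decomposition in
Step~\ref{basis} is familiar from spectral covers \cite{BNR89}.

The main saving is in the case $d\geq 2$. In \cite{CRS22} it takes fourteen
steps (5.7--5.20), which use the relative secant variety of $S$, restriction
to a general curve of $T$, and the vanishing theorems of Kodaira,
Kawamata--Viehweg, and Norimatsu. Here it takes Steps~\ref{basis}
and~\ref{caseB}, which use none of these. We also construct $Z$ by gluing,
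with no extremal contractions.

\subsection*{Structure of the paper}
Section~\ref{notation} lists the classical facts that we need and proves three
lemmas. Sections~\ref{first} and~\ref{second} describe the two constructions
in coordinates, and check that their ampleness conditions are necessary.
Th.~\ref{main} is proved in Section~\ref{proof}.

\section{Notation and preliminaries}\label{notation}
\noindent All varieties are complex, and intersections and fibers carry their
scheme structure. The bundle $\pr_T(\mathcal{E})$ parametrizes one-dimensional
quotients of $\mathcal{E}$. We write $\sim$ for linear and $\equiv$ for
numerical equivalence. Besides GAGA and basic surface theory, we use the
following facts.
\begin{enumerate}[(F1)]
\item A smooth Fano variety $T$ is simply connected (see
\cite[Ch.~4 and 5]{Deb01}). Consequently $\Pic(T)$ embeds in the torsion-free
group $H^2(T,\Z)$, and a numerically trivial line bundle on $T$ is trivial.
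\item A proper holomorphic submersion whose fibers are all isomorphic to one
compact connected complex manifold is holomorphically locally trivial
\cite{FG65}.
\item A finite surjective morphism $p\colon S\to T$ of degree $d$ between
smooth varieties is flat. Thus $p_*\ol_S$ is a vector bundle of rank $d$,
whose fiber at $t$ is the coordinate ring of $p^{-1}(t)$. The trace of
multiplication is an $\ol_T$-linear map $\tr\colon p_*\ol_S\to\ol_T$ with
$\tr(1)=d$. It is defined for holomorphic functions as well, and for
$L\in\Pic(T)$ it sends sections of $p^*L$ to sections of $L$.
\end{enumerate}

\begin{lemma}\label{blowup}
Let $W$ be a smooth projective variety, and $B\subset W$ a disjoint union of
smooth subvarieties of codimension $2$. Suppose that the blow-up $X$ of $W$
along $B$ is Fano.
\begin{enumerate}[$(a)$]
\item Every irreducible curve $C\not\subset B$ has $-K_W\cdot C>0$. If $C$ is
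smooth, then $-K_W\cdot C>\length(C\cap B)$.
\item If a component $S$ of $B$ has normal bundle $L_1\oplus L_2$, with
$L_i\in\Pic(S)$, then $\ol_S(-K_S)\otimes L_1$ is ample.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b\colon X\to W$ be the blow-up and $E=b^{-1}(B)$, so that
$-K_X=b^*(-K_W)-E$. The transform $C'$ of $C$ satisfies
$-K_W\cdot C>E\cdot C'\geq 0$. If $C$ is smooth, then $C'\cong C$ and
$E\cdot C'=\length(C\cap B)$. This proves $(a)$.

The normal directions in $L_2$ lift $S$ to a subvariety $\Gamma\cong S$ of
$E$, with $\ol_X(E)_{|\Gamma}\cong L_2$. By adjunction
$\ol_W(-K_W)_{|S}\cong\ol_S(-K_S)\otimes L_1\otimes L_2$. Hence the ample line
bundle $\ol_X(-K_X)_{|\Gamma}$ is $\ol_S(-K_S)\otimes L_1$.
\end{proof}

\begin{lemma}[compare \cite{Cas12}, Rem.~3.3.18]\label{defect}
If $\sigma\colon X\to T$ is a surjective morphism of smooth Fano varieties,
then $\delta_T\leq\delta_X$.
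\end{lemma}
\begin{proof}
Given a prime divisor $G\subset T$, let $D$ be a component of the divisor
$\sigma^{*}G$. Then $\sigma_*$ induces a surjection
$\N(X)/\N(D,X)\to\N(T)/\N(G,T)$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $\xi\colon Y\to T$ be a smooth morphism of smooth projective varieties,
with fiber $\pr^1$ and with $T$ simply connected. If $A_1,A_2\subset Y$ are
disjoint prime divisors, both finite over $T$, then one of them is a section
of $\xi$.
\end{lemma}
\begin{proof}
Let $d_i$ be the degree of $A_i$ over $T$. If $d_i=1$, then $A_i$ is a section
because $T$ is normal. Suppose that $d_1,d_2\geq 2$. For binary forms
$F_1,F_2$ of degrees $d_1,d_2$ with no common zero, set
$$J:=\frac{\disc(F_1)^{d_2(d_2-1)}\,\disc(F_2)^{d_1(d_1-1)}}
{\res(F_1,F_2)^{2(d_1-1)(d_2-1)}}.$$
The discriminant of $F_i$ has degree $2(d_i-1)$ in the coefficients, the
resultant has bidegree $(d_2,d_1)$, and all three are invariant under
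$\mathrm{SL}_2(\C)$. So $J$ has degree $0$ in each form, and depends only on
the pair of divisors $\{F_1=0\},\{F_2=0\}$, up to automorphisms of $\pr^1$.

Locally over $T$ the map $\xi$ is trivial by (F2), and $A_i$ is defined by a
binary form with holomorphic coefficients. Hence $J$ defines a holomorphic
function on $T$, which must be constant. It is non-zero exactly where the
fibers of $A_1$ and $A_2$ are both reduced. This holds at a general point of
$T$, and therefore at every point. Thus $A_1\to T$ is a connected unramified
cover of degree $d_1\geq 2$, a contradiction.
\end{proof}

\section{Construction A}\label{first}
\noindent Take any three divisors $D_1,D_2,D_3$ on a smooth projective variety
$T$, and let $H$ be a tautological divisor of
$$\ph\colon Z=\pr_T\bigl(\ol(D_1)\oplus\ol(D_2)\oplus\ol(D_3)\bigr)\la T.$$
The $i$-th summand gives a section $z_i$ of $\ol_Z(H-\ph^*D_i)$, and
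$(z_1:z_2:z_3)$ are homogeneous coordinates on the fibers
$Z_t:=\ph^{-1}(t)$. For $\{i,j,k\}=\{1,2,3\}$, the projection to $\ol(D_i)$
defines the section $P_i:=\{z_j=z_k=0\}$ of $\ph$. We set
$$x:=z_2/z_1,\qquad y:=z_3/z_1,\qquad L:=\ol_T(D_1-D_2),\qquad
M:=\ol_T(D_1-D_3).$$
Then $(x,y)$ identifies $Z^\circ:=\{z_1\neq 0\}$ with the total space of
$L\oplus M$, and $Z$ with its fiberwise projective completion. The zero
section is $P_1$, while $P_2$ and $P_3$ are the points at infinity of the two
axes.

\begin{lemma}\label{ampleA}
Let $B\subset Z$ be a disjoint union of smooth subvarieties of codimension
$2$, one of which is $P_i$. If the blow-up of $Z$ along $B$ is Fano, then
$-K_T+D_i-D_j$ is ample for $j\neq i$.
\end{lemma}
\begin{proof}
Since $z_i$ has no zero on $P_i\cong T$, we have $H_{|P_i}\sim D_i$. So the
normal bundle of $P_i=\{z_j=z_k=0\}$ is $\ol(D_i-D_j)\oplus\ol(D_i-D_k)$, and
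Lemma~\ref{blowup}$(b)$ applies.
\end{proof}

\section{Construction B}\label{second}
\noindent We now specialize Section~\ref{first} to $(D_1,D_2,D_3)=(N,0,0)$, so
that $L=M=\ol_T(N)$. For $s\in H^0(T,2N)$ we set
$$S(s):=\{z_2-z_3=z_2^2-s\,z_1^2=0\}\subset Z.$$
The first equation defines a member of $|H|$ which misses $P_2\cup P_3$, and
the second a member of $|2H|$. Their intersection misses
$\{z_1=0\}=\pr_T(\ol\oplus\ol)$, so both generality conditions of
Def.~\ref{B} hold. In $Z^\circ$ the equations read $y=x$ and $x^2=s$, hence
$S(s)$ is a flat double cover of $T$.

\begin{lemma}\label{ampleB}
Suppose that $S=S(s)$ is smooth and irreducible, and that the blow-up of $Z$
along $S\cup P_2\cup P_3$ is Fano. Then $-K_T-N$ and $-K_T+N$ are ample.
\end{lemma}
\begin{proof}
For $-K_T-N$, take $(i,j)=(2,1)$ in Lemma~\ref{ampleA}. Let $p\colon S\to T$
be the double cover. Since $z_1$ has no zero on $S$, we have
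$H_{|S}\sim p^*N$, so $S$ has normal bundle $p^*\ol(2N)\oplus p^*\ol(N)$. The
ramification divisor of $p$ is $\{x=0\}$, so $K_S\sim p^*(K_T+N)$. By
Lemma~\ref{blowup}$(b)$ the divisor $p^*(-K_T+N)$ is ample. As $p$ is finite
and surjective, $-K_T+N$ is ample.
\end{proof}

\begin{remark}
The subvarieties $S(s)$ account for all the complete intersections allowed in
Def.~\ref{B}. Indeed the substitutions $z_i\mapsto c_iz_i+u_iz_1$, for $i=2,3$,
$c_i\in\C^*$, and $u_i\in H^0(T,N)$, are automorphisms of $Z$ fixing $P_2$ and
$P_3$. The first generality condition lets us bring $H_0$ to the form
$\{z_2=z_3\}$. The second says that the coefficient of $z_2^2$ in the equation
of $Q_{|H_0}$ is a non-zero constant, so we can complete the square.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}
\noindent Throughout this section $X$ is a smooth Fano variety with
$\delta_X=3$. The following result is established in \cite[Prop.~3.3.1 and its
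proof, especially 3.3.15--3.3.17]{Cas12}; for the position of the centers see
also \cite[Prop.~3.4 and 3.5]{Rom19}.

\begin{thm}[\cite{Cas12,Rom19}]\label{factorization}
There are morphisms of smooth projective varieties
$$X\stackrel{f}{\la}X_2\stackrel{\psi}{\la}Y\stackrel{\xi}{\la}T$$
such that:
\begin{enumerate}[$(a)$]
\item $T$ is Fano, and both $\psi$ and $\xi$ are smooth with fiber $\pr^1$;
\item $f$ blows up two disjoint subvarieties $B_1,B_2\subset X_2$, each
smooth, irreducible, and of codimension $2$;
\item $\psi$ maps $B_1$ and $B_2$ isomorphically onto disjoint divisors
$A_1,A_2\subset Y$, which are finite over $T$.
\end{enumerate}
\end{thm}

We have $\delta_T\leq 3$ by Lemma~\ref{defect}. By (F1) and
Lemma~\ref{disjoint} we may number the centers so that $A_2$ is a section of
$\xi$; then $B_2$ is a section of $X_2\to T$. Let $X_1$ be the blow-up of
$X_2$ along $B_2$, let $\zeta\colon X_1\to T$ be the induced map, and let
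$S\subset X_1$ be the transform of $B_1$. Thus $X$ is the blow-up of $X_1$
along $S$, and $p:=\zeta_{|S}\colon S\to T$ is finite and surjective, of some
degree $d$.

Let $F$ be the blow-up of $\pr^2$ at $(0:1:0)$ and $(0:0:1)$. It has exactly
three $(-1)$-curves, and they form a chain: the two exceptional curves
$e_2,e_3$ are its ends, and the transform of $\{z_1=0\}$ joins them. The
complement of the chain is $\C^2$, with coordinates $x=z_2/z_1$ and
$y=z_3/z_1$.

\begin{step}\label{seven}
The morphism $\zeta$ is smooth, every fiber is isomorphic to $F$, and $S$
misses the $(-1)$-curves of the fibers.
\end{step}
\begin{proof}
Since $B_2$ is a section of the smooth morphism $X_2\to T$, the map $\zeta$ is
smooth, and each fiber $F_t$ is a Hirzebruch surface blown up at one point.
Hence $K_{F_t}^2=7$. No curve of $F_t$ lies in $S$, so by
Lemma~\ref{blowup}$(a)$ the divisor $-K_{F_t}=(-K_{X_1})_{|F_t}$ is positive
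on every curve. By Nakai's criterion $F_t$ is a del Pezzo surface of degree
$7$, that is, $F_t\cong F$. For a $(-1)$-curve $C\subset F_t$ the same lemma
gives $\length(C\cap S)<1$.
\end{proof}

\begin{step}\label{barycenter}
There are divisors $D_1,D_2,D_3$ on $T$ such that, in the notation of
Section~\ref{first}, $X_1$ is the blow-up of $Z$ along $P_2\cup P_3$. Moreover
$S$ maps isomorphically onto a subvariety of $Z^\circ$, and
$\tr(x_{|S})=0$, $\tr(y_{|S})=0$.
\end{step}
\begin{proof}
By (F2) we can cover $T$ by balls $U_\alpha$ with
$\zeta^{-1}(U_\alpha)\cong U_\alpha\times F$. The two ends of the chain in
each fiber define an unramified double cover of $T$, which is trivial by (F1).
After exchanging $x$ and $y$ in some charts, we may thus assume that the
transition maps preserve each of $e_2$ and $e_3$. An automorphism of $F$ with
this property comes from a projectivity fixing $(0:1:0)$ and $(0:0:1)$. Hence
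the transition maps have the form
$$x_\alpha=a_{\alpha\beta}\,x_\beta+a'_{\alpha\beta},\qquad
y_\alpha=b_{\alpha\beta}\,y_\beta+b'_{\alpha\beta},$$
with coefficients holomorphic on $U_\alpha\cap U_\beta$.

By Step~\ref{seven}, $x_\alpha$ and $y_\alpha$ restrict to holomorphic
functions on $p^{-1}(U_\alpha)\subset S$. Translations of $\C^2$ extend to
$F$, so we may replace $x_\alpha$ by $x_\alpha-\frac1d\tr(x_{\alpha|S})$, and
likewise for $y_\alpha$. Now all these coordinates have trace zero on $S$, and
taking traces in the transition formulas gives
$a'_{\alpha\beta}=b'_{\alpha\beta}=0$.

The cocycles $(a_{\alpha\beta})$ and $(b_{\alpha\beta})$ define line bundles
$L$ and $M$ on $T$, which are algebraic by GAGA. Write $L=\ol_T(D_1-D_2)$ and
$M=\ol_T(D_1-D_3)$. The same transition maps glue the products
$U_\alpha\times\pr^2$ into the projective completion $Z$ of $L\oplus M$, and
the products $U_\alpha\times F$ into the blow-up of $Z$ along $P_2\cup P_3$.
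So $X_1$ is isomorphic to this blow-up over $T$, algebraically by GAGA.
Finally, $S$ lies in the complement of the chains, which is $Z^\circ$.
\end{proof}

We regard $S$ as a subvariety of $Z^\circ$, so that $X$ is the blow-up of $Z$
along $S\cup P_2\cup P_3$. We keep the letters $x$ and $y$ for the induced
sections of $p^*L$ and $p^*M$.

\begin{step}\label{caseA}
When $d=1$, the variety $X$ is given by Construction A.
\end{step}
\begin{proof}
Here $p$ is an isomorphism, so the vanishing of the traces means that $x=y=0$
on $S$. Thus $S=P_1$. The divisor $-K_T+D_i-D_j$ is ample for $i\neq j$ by
Lemma~\ref{ampleA}, and for $i=j$ because $T$ is Fano.
\end{proof}

It remains to treat the case $d\geq 2$. A line $\ell$ in a fiber $Z_t$ has
$-K_Z\cdot\ell=3$, so Lemma~\ref{blowup}$(a)$ gives
\begin{equation}\label{trisecant}
\length\bigl(\ell\cap(S\cup P_2\cup P_3)\bigr)\leq 2.
\end{equation}

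\begin{step}\label{basis}
The powers $1,x,\dotsc,x^{d-1}$ and $1,y,\dotsc,y^{d-1}$ define isomorphisms
\begin{equation}\label{split}
\bigoplus_{k=0}^{d-1}L^{-k}\ \cong\ p_*\ol_S\ \cong\
\bigoplus_{k=0}^{d-1}M^{-k}.
\end{equation}
\end{step}
\begin{proof}
The section $x^k$ of $p^*L^k$ gives a map $L^{-k}\to p_*\ol_S$. By (F3) it is
enough to show, for each $t\in T$, that $1,x,\dotsc,x^{d-1}$ are linearly
independent in the $d$-dimensional coordinate ring $R$ of $S\cap Z_t$.

For $c\in\C$, the line $\ell=\{z_2=cz_1\}\subset Z_t$ meets $P_3$. So
\eqref{trisecant} gives
$$\dim R/(x-c)=\length(\ell\cap S)\leq 1.$$
Hence multiplication by $x$ on $R$ has a single Jordan block for each
eigenvalue, and its minimal polynomial has degree $d$. This is the required
independence. For $y$, use the lines $\{z_3=cz_1\}$, which meet $P_2$.
\end{proof}

\begin{step}\label{caseB}
When $d\geq 2$, the variety $X$ is given by Construction B.
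\end{step}
\begin{proof}
Taking determinants in \eqref{split} we get
$L^{d(d-1)/2}\cong M^{d(d-1)/2}$, so $L\cong M$ by (F1). Thus $D_2\sim D_3$,
and after twisting by $\ol_T(-D_2)$ we may assume that
$(D_1,D_2,D_3)=(N,0,0)$ and $L=M=\ol_T(N)$.

Since $S$ is an irreducible projective variety, $h^0(T,p_*\ol_S)=1$. By
\eqref{split} this means that
$$H^0(T,L^{-k})=0\quad\text{for }1\leq k\leq d-1.$$
In particular $L$ is not trivial, so $N\not\equiv 0$ by (F1). Tensoring
\eqref{split} with $L$ and using this vanishing, we obtain
$$H^0(S,p^*L)=\bigoplus_{k=0}^{d-1}H^0(T,L^{1-k})\,x^k=H^0(T,L)\oplus\C x.$$
Therefore $y=u+\lambda x$ on $S$, with $u\in H^0(T,L)$ and $\lambda\in\C$.
Taking traces gives $u=0$. Then $\lambda\neq 0$, because $y\neq 0$ by
Step~\ref{basis}, and after rescaling $z_3$ we have $y=x$ on $S$.

Each fiber $S\cap Z_t$ thus lies on the line $\{z_2=z_3\}$, and
\eqref{trisecant} forces $d=2$. Now \eqref{split} gives $x^2=s+vx$ on $S$,
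with $s\in H^0(T,L^2)$ and $v\in H^0(T,L)$. Computing the trace in the basis
$1,x$, we find $v=\tr(x)=0$. Hence $S$ is contained in the scheme $S(s)$ of
Section~\ref{second}. Both are finite and flat of degree $2$ over $T$, so
$S=S(s)$. Finally $-K_T\pm N$ are ample by Lemma~\ref{ampleB}, and $X$ is
given by Construction~B with $(S_1,S_2,S_3)=(S,P_2,P_3)$.
\end{proof}

Steps~\ref{caseA} and~\ref{caseB} together prove Th.~\ref{main}.

\begin{thebibliography}{BNR89}

\bibitem[BNR89]{BNR89}
A.~Beauville, M.~S. Narasimhan, and S.~Ramanan, \emph{Spectral curves and the
generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989),
169--179.

\bibitem[Cas12]{Cas12}
C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 363--403.

\bibitem[Cas22]{Cas23}
C.~Casagrande, \emph{The Lefschetz defect of Fano varieties},
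arXiv:2207.01240 (2022).

\bibitem[Cas26]{Cas26}
C.~Casagrande, \emph{On the geometry of Fano varieties with Lefschetz defect
2}, arXiv:2608.26301 (2026).

\bibitem[CR22]{CR22}
C.~Casagrande and E.~A. Romano, \emph{Classification of Fano 4-folds with
Lefschetz defect 3 and Picard number 5}, J. Pure Appl. Algebra \textbf{226}
(2022); arXiv:2007.11229.

\bibitem[CRS22]{CRS22}
C.~Casagrande, E.~A. Romano, and S.~A. Secci, \emph{Fano manifolds with
Lefschetz defect 3}, J. Math. Pures Appl. \textbf{163} (2022), 625--653.
Numbering as in arXiv:2201.02413, which includes the corrigendum.

\bibitem[Deb01]{Deb01}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext,
Springer, 2001.

\bibitem[FG65]{FG65}
W.~Fischer and H.~Grauert, \emph{Lokal-triviale Familien kompakter komplexer
Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965),
89--94.

\bibitem[Rom19]{Rom19}
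E.~A. Romano, \emph{Non-elementary Fano conic bundles}, Collect. Math.
\textbf{70} (2019), 33--50; arXiv:1605.07590.

\end{thebibliography}

\end{document}
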